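# A uniform discriminant bound for spinor regular ternary lattices over totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earnest and Haensch proved that exactly 29 primitive positive ternary forms over $\mathbb Z$ are spinor regular but not regular. We bound spinor regular ternary lattices over all totally real fields at once. If such a lattice has discriminant of norm $D$, over a field of degree $n$ and discriminant $\Delta$, then $\Delta D\le C^n$ with $C$ absolute. Hence, up to similarity, only finitely many exist over all fields of a given degree, and only finitely many over all real abelian fields. The bound follows from an essentially sharp count of the small exceptions of an arbitrary ternary lattice. All results are unconditional.

## 1. Introduction

Let $F$ be a totally real field of degree $n$, with integers $\mathcal O$, units $U$, discriminant $\Delta$ and regulator $R$. A *ternary lattice* is an $\mathcal O$-lattice $L$ on a totally positive definite quadratic space $(V,Q)$ of dimension 3 over $F$. It need not be free or classical. Let $\mathfrak n$ be the fractional ideal generated by $Q(L)$, let $\mathfrak v$ be the volume ideal of $L$ [OM, §82], and put
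$$\mathfrak d=4\mathfrak v\mathfrak n^{-3},\qquad D=N\mathfrak d .$$
The ideal $\mathfrak d$ is integral and is unchanged by scaling $Q$. For a primitive form $f$ over $\mathbb Z$, $D$ is the discriminant $\operatorname{disc}(f)$ of [EH].

The lattice $L$ is *regular* if it represents everything represented by its genus, and *spinor regular* if it represents everything represented by its spinor genus. Universal lattices are regular, and regular lattices are spinor regular. Two lattices are *similar* if they are isometric after scaling.

### Previous results

* **Over $\mathbb Q$.** Watson [W] showed that a primitive form of large discriminant $D$ misses at least $D^{1-\varepsilon}$ integers represented by its genus. Benham, Earnest, Hsia and Hung [BEHH] proved finiteness for spinor regular forms, and Chan and Earnest [CE] made this effective. Earnest and Haensch [EH] then proved that Jagy's list of 29 spinor regular, non-regular forms is complete.
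* **Over one fixed field.** Chan and Icaza [CI] proved that there are finitely many similarity classes of regular ternary lattices, even if a bounded number of exceptions is allowed.
* **Over varying fields.** Finiteness is known under stronger hypotheses. One-class genera of rank at least 3 exist over only finitely many fields (Pfeuffer [P]), and the ternary ones are classified (Kirschmer and Lorch [KiL]). Universal ternary forms exist over only finitely many fields of each degree (Kala and Yatsyna [KY]). Classical universal ternary forms exist over exactly three fields (Kala, Kominers, Oller and Yatsyna [KKOY]).

Kala and Park [KP] record as open whether only finitely many totally real fields admit a regular ternary lattice. To my knowledge this was open even for real quadratic fields.

### New results

Let $\mathcal E(L)$ be the set of $\alpha\in F$ that are primitively represented by *every* spinor genus in the genus of $L$, but are not represented by $L$. If $L$ is spinor regular, then $\mathcal E(L)=\emptyset$.

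**Theorem 1.** *There is an absolute constant $C$ such that every spinor regular ternary lattice over every totally real field satisfies*
$$\Delta D\le C^n .$$
*More generally, if $\mathcal E(L)$ meets at most $k$ classes of $F^\times/F^{\times2}$, then $\Delta D\le\max(C^n,k^4)$.*

In particular, a field with a spinor regular, regular or universal ternary lattice has root discriminant at most $C$.

**Corollary 2.** *Fix $m\ge1$. Let $F$ range over all totally real fields that either have degree at most $m$, or are Galois over $\mathbb Q$ with solvable group of derived length at most $m$. Up to similarity, there are only finitely many pairs $(F,L)$ with $L$ a spinor regular ternary lattice. For fixed $k$, the same holds for ternary lattices such that $\mathcal E(L)$ meets at most $k$ square classes.*

Both statements follow from a count of exceptions. Put
$$\mathcal E_0(L)=\{\alpha\in\mathcal E(L):\ N\alpha\le\Delta^2D\,N\mathfrak n\}.$$

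**Theorem 3.** *For every $0<\varepsilon<1$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, such that the following holds whenever $\Delta D\ge C_\varepsilon^{\,n}$.*

1. *The set $\mathcal E_0(L)$ meets at least $(\Delta D^{1/2})^{1-\varepsilon}$ square classes.*
2. *With $c$ absolute,*
$$R\,(\Delta^{3/2}D)^{1-\varepsilon}\ \le\ \#\big(\mathcal E_0(L)/U^2\big)\ \le\ c^nR\,\Delta^{3/2}D .$$

The main new feature is uniformity in $F$, including its degree. For $F=\mathbb Q$, part 2 has Watson's exponent. We do not rederive the explicit list of [EH]. Finiteness over all degrees together also remains open, because infinite class field towers have bounded root discriminant. Theorem 1 reduces that question to fields of root discriminant at most $C$.

### Method

As in [W], we compare the number of locally represented elements in a box with the number of vectors whose values lie in that box. Over a varying field, short vectors in the dual lattice spoil the second count. Their inner products all lie in one fractional ideal. We choose the shape of the box so that this ideal becomes a stable Euclidean lattice, which saves a power of $\Delta$. When $\Delta$ is too small for that saving to help, a short dual vector forces all small vectors of $L$ into a plane, and an inert prime supplies the exceptions.

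## 2. Notation and cited results

The letter $c$ denotes positive absolute constants, which may change from line to line. For $x\in F$ we write $x_1,\dots,x_n$ for its real conjugates. The different of $F$ is $\mathfrak D$, and $\omega(\mathfrak b)$ is the number of primes dividing $\mathfrak b$. We put $\omega=\omega(\mathfrak d)$. The bilinear form $B$ satisfies $B(x,x)=Q(x)$, and $L^\#$ is the dual of $L$ with respect to $B$.

Localize at a prime and scale so that $\mathfrak n$ is the unit ideal. A Gram matrix $A$ of $L$ then has integral diagonal, and $2A$ is integral. So $4\det A$ and $4\operatorname{adj}A$ are integral. This shows that $\mathfrak d$ is integral and that $B(L^\#,L^\#)\subseteq(\mathfrak{dn})^{-1}$. Thus
$$M:=\mathfrak D^{-1}L^\#\quad\text{satisfies}\quad B(M,M)\subseteq\mathfrak a:=(\mathfrak D^2\mathfrak{dn})^{-1}.\tag{1}$$

For $X\in\mathbb R_{>0}^n$ put
$$P(X)=\frac{X_1\cdots X_n}{N\mathfrak n},\qquad \mathcal B(X)=\{\alpha\in\mathfrak n:\ X_i/2\le\alpha_i\le X_i\text{ for all }i\}.$$
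Then
$$X_1\cdots X_n\,N\mathfrak a=\frac{P(X)}{\Delta^2D}.\tag{2}$$

A Euclidean lattice $\Lambda\subset\mathbb R^n$ is *stable* if it has covolume 1 and every nonzero subgroup has covolume at least 1 in its real span. Besides standard algebraic number theory and the theory in [OM], we use two results.

**Fact A** (Shapira and Weiss [SW] for closed diagonal orbits; Solan [S] in general). *For every lattice $\Lambda\subset\mathbb R^n$ of covolume 1, there is a positive diagonal matrix $g$ of determinant 1 such that $g\Lambda$ is stable.*

**Fact B.** *There is an absolute constant $c_0$ such that every stable lattice in $\mathbb R^n$ has covering radius at most $c_0\sqrt n$.*

Regev and Stephens-Davidowitz [RS, Theorem 6.7] deduce Fact B from Bourgain's slicing conjecture, which Klartag and Lehec [KL] proved.

All our constants are computable from $c_0$ and $\varepsilon$. For fixed $n$ one may take $c_0=4(\log n+10)$, by [RS, Theorem 6.2]. So in each degree our bounds are effective and do not need the slicing theorem.

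## 3. Counting in ideals

The first lemma uses the cube-counting idea familiar from Frolov's cubature formula.

**Lemma 4.** *Fix $\varphi\in C_c^\infty(\mathbb R)$. There is a constant $c_\varphi$, depending only on $\varphi$, such that for every fractional ideal $\mathfrak m$, every $a\in F$ and every $Y\in(\mathbb R^\times)^n$,*
$$\Big|\sum_{x\in a+\mathfrak m}\prod_i\varphi(x_i/Y_i)-\Big(\int\varphi\Big)^n\frac{|Y_1\cdots Y_n|}{\Delta^{1/2}N\mathfrak m}\Big|\le c_\varphi^{\,n}\Delta^{1/2}.$$

*Proof.* Define $s>0$ by $s^n=|Y_1\cdots Y_n|/(\Delta N\mathfrak m)$, and let $\Gamma=\{(Y_iy_i)_i: y\in(\mathfrak{mD})^{-1}\}$. Choose $b$ with $|\widehat\varphi(u)|\le b(1+|u|)^{-3}$. By Poisson summation, the left side is at most
$$\Delta^{1/2}s^nb^n\sum_{0\ne\xi\in\Gamma}\prod_i(1+|\xi_i|)^{-3}.$$

Every nonzero $\xi\in\Gamma$ has $\prod|\xi_i|\ge s^n$, so $\prod(1+|\xi_i|)\ge\max(1,s)^n$. For the same reason, each half-open axis-parallel cube of side $r=\min(1,s)$ contains at most one point of $\Gamma$. Hence
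$$\sum_{\xi\in\Gamma}\prod_i(1+|\xi_i|)^{-2}\le\Big(2\sum_{j\ge0}(1+jr)^{-2}\Big)^n\le(4/r)^n .$$
Since $r\max(1,s)=s$, the lemma holds with $c_\varphi=4b$. ∎

Take a fixed $\varphi\ge0$ that equals 1 on $[-1,1]$. For $Y\in\mathbb R^n_{>0}$ we obtain
$$\#\{x\in\mathfrak m:|x_i|\le Y_i\text{ for all }i\}\le c^n\Big(\frac{Y_1\cdots Y_n}{\Delta^{1/2}N\mathfrak m}+\Delta^{1/2}\Big).\tag{3}$$

**Lemma 5.** *Let $\mathfrak m$ be a fractional ideal, $a\in\mathfrak m$ and $Y\in(\mathbb R^\times)^n$. Let $\mathfrak f,\mathfrak s$ be coprime integral ideals with $\mathfrak s$ squarefree. The number of $x\in a+\mathfrak{fm}$ such that $1/2\le x_i/Y_i\le1$ for all $i$, and $x\notin\mathfrak{pm}$ for all $\mathfrak p\mid\mathfrak s$, is at least*
$$4^{-n}2^{-\omega(\mathfrak s)}\frac{|Y_1\cdots Y_n|}{\Delta^{1/2}N(\mathfrak{fm})}-c^n2^{\omega(\mathfrak s)}\Delta^{1/2}.$$

*Proof.* Fix $\varphi$ supported in $[1/2,1]$, with $0\le\varphi\le1$ and $\int\varphi=1/4$. For $\mathfrak e\mid\mathfrak s$, the set $(a+\mathfrak{fm})\cap\mathfrak{em}$ is a coset of $\mathfrak{efm}$. Apply Lemma 4 to these $2^{\omega(\mathfrak s)}$ cosets and use inclusion–exclusion. The main term acquires the factor $\prod_{\mathfrak p\mid\mathfrak s}(1-1/N\mathfrak p)\ge2^{-\omega(\mathfrak s)}$. ∎

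**Lemma 6.** *Let $\beta\in F$ be totally negative, and suppose $\beta\mathcal O=\mathfrak c\mathfrak b^2$ with $\mathfrak c$ integral and $\mathfrak b$ fractional. There is a prime $\mathfrak q\nmid2\mathfrak{cd}$, inert in $F(\sqrt\beta)$, with*
$$N\mathfrak q\le c^n4^\omega\Delta N\mathfrak c .$$

*Proof.* In Lemma 5 take $\mathfrak m=\mathcal O$, $a=1$ and $\mathfrak f=8\mathfrak c$. Let $\mathfrak s$ be the product of the primes dividing $\mathfrak d$ but not $\mathfrak f$. Let $Y$ have exactly one negative coordinate, with $|Y_1\cdots Y_n|=c^n4^\omega\Delta N\mathfrak c$ for a large enough absolute $c$.

We obtain $\gamma\in1+8\mathfrak c$ that is prime to $\mathfrak d$, is negative at exactly one real place, and has $|N\gamma|\le|Y_1\cdots Y_n|$.

The product of the Hilbert symbols $(\gamma,\beta)$ over the real places is $-1$. At primes dividing $2\mathfrak c$, the element $\gamma$ is a square by the local square theorem. By Hilbert reciprocity, $(\gamma,\beta)_{\mathfrak q}=-1$ for some $\mathfrak q\nmid2\mathfrak c$. As $\operatorname{ord}_{\mathfrak q}\beta$ is even, $\mathfrak q$ is inert and $\operatorname{ord}_{\mathfrak q}\gamma$ is odd. Thus $\mathfrak q\mid\gamma$, so $\mathfrak q\nmid\mathfrak d$ and $N\mathfrak q\le|N\gamma|$. ∎

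## 4. Elements represented by every spinor genus

For each prime $\mathfrak p$, fix $a_{\mathfrak p}\in Q(L_{\mathfrak p})$ generating $\mathfrak n_{\mathfrak p}$. Let $\mathfrak r$ be the product of the odd primes with $\operatorname{ord}_{\mathfrak p}\mathfrak d\ge2$. Let $\mathfrak s$ be the product of the odd primes with $\operatorname{ord}_{\mathfrak p}\mathfrak d=1$.

Given a prime $\mathfrak q\nmid2\mathfrak d$, fix a uniformizer $\varpi$ at $\mathfrak q$. Let $\mathcal A(\mathfrak q)$ be the set of totally positive $\alpha\in\mathfrak n$ such that:

* $\alpha/a_{\mathfrak p}\equiv1\pmod{8\mathcal O_{\mathfrak p}}$ for $\mathfrak p\mid2$;
* $\alpha/a_{\mathfrak p}$ is a nonzero square modulo $\mathfrak p$ for $\mathfrak p\mid\mathfrak r$;
* $\alpha/a_{\mathfrak p}$ is a unit for $\mathfrak p\mid\mathfrak s$;
* $\alpha/a_{\mathfrak q}\equiv\varpi\pmod{\mathfrak q^2}$.

**Lemma 7.** *For every $X\in\mathbb R^n_{>0}$,*
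$$\#\big(\mathcal A(\mathfrak q)\cap\mathcal B(X)\big)\ge32^{-n}3^{-\omega}\frac{P(X)}{\Delta^{1/2}(N\mathfrak q)^2}-c^n2^\omega(\Delta D)^{1/2}.$$

*Proof.* Put $\mathfrak f=8\mathfrak{rq}^2$. The first, second and fourth conditions select $h=\prod_{\mathfrak p\mid\mathfrak r}\frac{N\mathfrak p-1}{2}$ classes of $\mathfrak n/\mathfrak{fn}$. We have
$$3^{-\omega(\mathfrak r)}N\mathfrak r\le h\le N\mathfrak r\le D^{1/2}.$$
Apply Lemma 5 with $\mathfrak m=\mathfrak n$ to each class and add. ∎

The next lemma is an instance of the classical theory of spinor exceptions, due to Kneser [Kn] and Schulze-Pillot [SP]. We include the argument.

**Lemma 8.** *Each $\alpha\in\mathcal A(\mathfrak q)$ is primitively represented by every spinor genus in the genus of $L$.*

*Proof.* We first check that each $L_{\mathfrak p}$ represents $\alpha$ primitively.

* If $\mathfrak p\mid2\mathfrak r$, then $\alpha/a_{\mathfrak p}$ is the square of a unit.
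* If $\mathfrak p\mid\mathfrak s$, then $L_{\mathfrak p}$ scaled by $a_{\mathfrak p}^{-1}$ has a binary unimodular component, which represents all units [OM, 92:1b].
* If $\mathfrak p\nmid2\mathfrak d$, the scaled lattice is unimodular of rank 3. It splits off a hyperbolic plane, which primitively represents all of $\mathcal O_{\mathfrak p}$.

In the first two cases the representation is primitive because $\alpha$ generates $\mathfrak n_{\mathfrak p}$.

By Hasse–Minkowski there is $x\in V$ with $Q(x)=\alpha$. By Witt's theorem, applied at finitely many primes, $x$ is a primitive vector of some $L'$ in the genus of $L$.

Let $W=x^\perp$ and $E=F(\sqrt{-\alpha\det V})$. The field $E$ is totally imaginary. It is ramified at $\mathfrak q$, since $\operatorname{ord}_{\mathfrak q}(\alpha\det V)$ is odd. So some unit $u\in\mathcal O_{\mathfrak q}^\times$ is not a local norm from $E$. By [OM, 92:5], $u$ is the spinor norm of a rotation of $L'_{\mathfrak q}$.

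Write $J$ for idele groups and $\theta$ for the spinor norm. By class field theory, $F^\times N_{E/F}J_E$ has index 2 in $J_F$, and the idele $u$ represents the other coset. So for any adelic rotation $g$ of $V$ we have, modulo squares,
$$\theta(g)=t\,N_{E/F}(y)\,u^j,\qquad t\in F^\times,\ y\in J_E,\ j\in\{0,1\}.$$
The element $t$ is totally positive, because the other terms are positive at all real places.

The space $W$ is similar to the norm form of $E$. Multiplication by $y/\bar y$ is therefore an adelic rotation $g'$ of $W$, and its spinor norm is $N_{E/F}(y)$. Extend $g'$ to fix $x$. Then $\theta(g)/\theta(g')$ is a totally positive element of $F$ times a spinor norm from the stabilizer of $L'$. Hence $g'L'$ and $gL'$ lie in the same spinor genus [OM, 101:8 and 102:7].

The lattice $g'L'$ contains $x$ primitively, and $gL'$ runs over the whole genus. ∎

## 5. Counting vectors

For $X\in\mathbb R^n_{>0}$ and an integer $r\ge1$, put
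$$S_r(X)=\Big\{w\in M:\ \sum_iX_iQ(w)_i\le rn\Big\}.$$
Let $\kappa=2e(1+c_0)$. Call $X$ *good* if $\#S_r(X)\le(\kappa r)^{3n}$ for all $r\ge1$.

**Lemma 9.** *If $X$ is good, then*
$$\#\{v\in L:Q(v)\in\mathcal B(X)\}\le c^n\frac{P(X)^{3/2}}{\Delta^{3/2}D^{1/2}}.$$

*Proof.* With the inner product $\operatorname{Tr}B$, the lattice $L$ is a Euclidean lattice of rank $3n$. Its dual is $M$ and its covolume is
$$\Delta^{3/2}(N\mathfrak v)^{1/2}=2^{-n}\Delta^{3/2}D^{1/2}(N\mathfrak n)^{3/2}.$$
Poisson summation gives
$$\sum_{v\in L}e^{-\pi\sum_iQ(v)_i/X_i}=\frac{2^nP(X)^{3/2}}{\Delta^{3/2}D^{1/2}}\sum_{w\in M}e^{-\pi\sum_iX_iQ(w)_i}.$$
Each vector being counted contributes at least $e^{-\pi n}$ to the left side. The sum over $M$ is at most
$$\sum_{r\ge1}e^{-\pi(r-1)n}(\kappa r)^{3n}\le\Big(\sum_{r\ge1}e^{-\pi(r-1)}(\kappa r)^3\Big)^n=c^n.\qquad∎$$

**Lemma 10.** *If $S_1(X)=\{0\}$, then $X$ is good.*

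*Proof.* In the Euclidean norm $(\sum_iX_iQ(w)_i)^{1/2}$, the balls of radius $\sqrt n/2$ about the points of $M$ are disjoint. Comparing volumes gives $\#S_r(X)\le(2\sqrt r+1)^{3n}\le(\kappa r)^{3n}$. ∎

By (1), (2) and the AM–GM inequality, Lemma 10 applies whenever $P(X)>\Delta^2D$. In that range, however, the bound of Lemma 9 exceeds that of Lemma 7. The key step is to lower this threshold by a factor $\Delta^{1/2}$.

**Proposition 11.** *For every $P\ge\Delta^{3/2}D$ there is a good $X$ with $P(X)=P$.*

*Proof.* If $P(X)=P$, then by (2) the lattice $X\mathfrak a=\{(X_ia_i)_i:a\in\mathfrak a\}$ has covolume $P/(\Delta^{3/2}D)\ge1$. By Fact A we can choose such an $X$ with $X\mathfrak a=s\Lambda$, where $\Lambda$ is stable and $s\ge1$.

The Voronoi cell of $\Lambda$ has volume 1. By Fact B and Cauchy–Schwarz, it lies in the $\ell^1$-ball of radius $c_0n$. The $\ell^1$-ball of radius $t$ has volume $(2t)^n/n!$. Therefore
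$$\#\Big\{a\in\mathfrak a:\sum_iX_i|a_i|\le rn\Big\}\le\frac{(2(r+c_0)n)^n}{n!}\le(\kappa r)^n.\tag{4}$$

Choose $w^{(1)},\dots,w^{(d)}\in S_r(X)$, with $d\le3$, forming a basis of the $F$-span of $S_r(X)$. Since $Q$ is definite, $B$ is nondegenerate on this span. So each $w\in S_r(X)$ is determined by the $d$ numbers $B(w,w^{(j)})$. They lie in $\mathfrak a$ by (1), and
$$\sum_iX_i\,|B(w,w^{(j)})_i|\le\frac12\sum_iX_i\big(Q(w)_i+Q(w^{(j)})_i\big)\le rn .$$
By (4), each of them has at most $(\kappa r)^n$ possible values. ∎

## 6. Proof of Theorem 3

Put
$$\eta=\varepsilon/300,\qquad H=\Delta D,\qquad G=\Delta^{3/2}D,\qquad Z=H^\eta,\qquad K=Z^{10}.$$
By the choice of $C_\varepsilon$, we may assume that $z=Z^{1/n}$ is as large as we wish in terms of $\varepsilon$.

Let $T=4^{2/\eta}$. At most $nT$ primes have norm below $T$, so $4^\omega\le4^{nT}D^{\eta/2}\le4^{nT}Z^{1/2}$. Also $G\ge H\ge Z^{300}$. Thus, for each of the finitely many absolute constants $c$ used below, we may assume
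$$c^n4^\omega\le Z,\qquad Z\ge3,\qquad ZH^{1/2}\le GZ^{-149}.\tag{5}$$
Lemma 7 now gives
$$\#\big(\mathcal A(\mathfrak q)\cap\mathcal B(X)\big)\ge\frac{P(X)}{Z\Delta^{1/2}(N\mathfrak q)^2}-GZ^{-149}.\tag{6}$$

Define
$$\mathcal X=\{X\in\mathbb R_{>0}^n:P(X)=\Delta^2D/K\},\qquad \nu(X)=\#\big(\mathcal E(L)\cap\mathcal B(X)\big).$$
When $P(X)\le\Delta^2D$, the elements counted by $\nu(X)$ lie in $\mathcal E_0(L)$.

### Step 1. Every good $X\in\mathcal X$ has $\nu(X)\ge GZ^{-14}$

There is a prime $\mathfrak q\nmid2\mathfrak d$ with $N\mathfrak q\le Z$. Otherwise every prime above every odd $p\le z$ would divide $\mathfrak d$. Since $\operatorname{ord}_{\mathfrak p}\mathfrak D\ge\operatorname{ord}_{\mathfrak p}(p)-1$, each such $p\mathcal O$ would divide $\mathfrak{dD}$. Taking norms would give
$$\prod_{2<p\le z}p\le H^{1/n}=z^{1/\eta},$$
which is false for large $z$ by Chebyshev's estimate.

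For this $\mathfrak q$, inequality (6) gives at least $GZ^{-13}-GZ^{-149}$ elements of $\mathcal A(\mathfrak q)\cap\mathcal B(X)$. By Lemma 9, $L$ represents at most $c^nGK^{-3/2}\le GZ^{-14}$ of them. The rest lie in $\mathcal E(L)$ by Lemma 8. Hence $\nu(X)\ge(Z-2)GZ^{-14}\ge GZ^{-14}$.

### Step 2. Some $X'$ with $P(X')\le\Delta^2D$ has $\nu(X')\ge GZ^{-115}$

If $\mathcal X$ contains a good point, this follows from Step 1. Suppose it does not. Proposition 11 then forces $\Delta^{1/2}<K$, that is, $\Delta<Z^{20}$.

Take any $X\in\mathcal X$. By Lemma 10 there is a nonzero $w\in S_1(X)$, and AM–GM gives
$$\prod_iX_iQ(w)_i\le1.\tag{7}$$
By (1), (2) and (7), the ideal $\mathfrak c=Q(w)\mathfrak a^{-1}$ is integral and $N\mathfrak c\le K$.

Let $W=w^\perp$ and $\beta=-Q(w)\det V$, so that $\beta$ equals $-\det W$ up to squares. Modulo squares of ideals, $(\det V)\mathcal O$ equals $\mathfrak v$, and hence equals $\mathfrak{dn}$. So $\beta\mathcal O$ is $\mathfrak c$ times the square of an ideal. Lemma 6 and (5) give a prime $\mathfrak q\nmid2\mathfrak{cd}$, inert in $F(\sqrt\beta)$, with
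$$N\mathfrak q\le Z\Delta K\le Z^{31}.$$

*The plane $W$ represents no $\alpha\in\mathcal A(\mathfrak q)$.* Work at $\mathfrak q$ and scale by $a_{\mathfrak q}^{-1}$. Then $L_{\mathfrak q}$ is unimodular, so $V_{\mathfrak q}$ is isotropic. After this scaling $\alpha$ has odd order, while $Q(w)$ has even order because $\mathfrak q\nmid\mathfrak{cd}$.

If $W$ represented $\alpha$, then $W_{\mathfrak q}$ would be $\alpha$ times the norm form of the unramified quadratic extension. Every nonzero vector of $W_{\mathfrak q}$ would then have a value of odd order. So $V_{\mathfrak q}=W_{\mathfrak q}\perp\langle Q(w)\rangle$ would be anisotropic, a contradiction.

*Small vectors of $L$ lie in $W$.* Put $X'=\lambda X$, where $\lambda^n=1/(2\Delta^2)\ge Z^{-41}$. Let $v\in L$ with $Q(v)\in\mathcal B(X')$. By Cauchy–Schwarz and (7),
$$N\big(B(v,w)\big)^2\le\prod_i\lambda X_iQ(w)_i<\Delta^{-2}.$$
But $B(v,w)\in\mathfrak D^{-1}$, and nonzero elements of $\mathfrak D^{-1}$ have norm at least $\Delta^{-1}$ in absolute value. So $B(v,w)=0$.

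Thus $L$ represents no element of $\mathcal A(\mathfrak q)\cap\mathcal B(X')$. We have $P(X')/\Delta^{1/2}\ge GZ^{-51}$, so Lemma 8 and (6) give
$$\nu(X')\ge GZ^{-51-1-62}-GZ^{-149}\ge GZ^{-115}.$$

### Step 3. Proof of part 1

Fix $\alpha\in\mathcal B(X')$, and let $\mathfrak b$ be the largest fractional ideal with $\alpha\mathfrak b^2\subseteq\mathfrak n$. If $\alpha x^2\in\mathcal B(X')$, then $x\in\mathfrak b$ and $|x_i|\le Y_i:=(X'_i/\alpha_i)^{1/2}$. Moreover
$$Y_1\cdots Y_n/N\mathfrak b\le P(X')^{1/2}\le\Delta D^{1/2}.$$
By (3) and (5), each square class has at most $ZH^{1/2}$ elements in $\mathcal B(X')$. By Step 2, the number of square classes met by $\mathcal E_0(L)$ is at least
$$GH^{-1/2}Z^{-116}=\Delta D^{1/2}Z^{-116}.$$
Since $Z\le(\Delta D^{1/2})^{2\eta}$ and $232\eta<\varepsilon$, part 1 follows.

### Step 4. The lower bound in part 2

Give each hypersurface $X_1\cdots X_n=\text{const}$ in $\mathbb R_{>0}^n$ the measure $d\mu=\prod_{i<n}dX_i/X_i$. For $n=1$ this is a unit point mass, and $R=1$. The group $U^2$ acts freely by coordinatewise multiplication, and the quotient has measure $2^{n-1}R$.

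*Case $R<2Z^{21}$.* If $\alpha$ and $\alpha u^2$ both lie in $\mathcal B(X')$, with $u\in U$, then $|u_i|\le\sqrt2$ for all $i$. A half-open axis-parallel unit cube contains at most one element of $\mathcal O$, so there are at most $3^n$ such $u$. By Step 2 and (5),
$$\#\big(\mathcal E_0(L)/U^2\big)\ge3^{-n}GZ^{-115}\ge RGZ^{-137}.$$

*Case $R\ge2Z^{21}$.* We show that many points of $\mathcal X$ are good. For $\rho>0$ put
$$m(\rho)=\mu\Big\{y\in\mathbb R^n_{>0}:\ \prod y_i=\rho,\ \sum y_i\le n\Big\}.$$
This function vanishes for $\rho>1$. It is nonincreasing, as one sees by decreasing $y_n$. Its integral over $\rho$ is the volume $n^n/n!\le e^n$ of the simplex $\sum y_i\le n$. Hence $m(\rho)\le e^n/\rho$.

If $X\in\mathcal X$ and $S_1(X)\neq\{0\}$, then $\sum X_ia_i\le n$ for some totally positive $a\in\mathfrak a$. For a given $a$, put $\mathfrak b=a\mathfrak a^{-1}$. By (2), the set of such $X$ has measure $m(N\mathfrak b/K)$. Each integral ideal $\mathfrak b$ arises from at most $[U:U^2]=2^n$ orbits $aU^2$. So the set of $X\in\mathcal X/U^2$ with $S_1(X)\ne\{0\}$ has measure at most
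$$2^n\sum_{N\mathfrak b\le K}\frac{e^nK}{N\mathfrak b}\le(2e)^nK^2\zeta_F(2)\le(4e)^nK^2\le Z^{21}.$$
Its complement has measure at least $R/2$. On the complement, $\nu(X)\ge GZ^{-14}$ by Lemma 10 and Step 1.

For fixed $\alpha$, the set $\{X\in\mathcal X:\alpha\in\mathcal B(X)\}$ has measure at most $(\log2)^{n-1}\le1$. Unfolding the integral gives
$$\#\big(\mathcal E_0(L)/U^2\big)\ge\int_{\mathcal X/U^2}\nu(X)\,d\mu\ge\tfrac12RGZ^{-14}.$$

In both cases the count is at least $RGZ^{-137}\ge RG^{1-\varepsilon}$.

### Step 5. The upper bound in part 2

Let $\mathcal X'=\{X:P(X)=e^n\Delta^2D\}$ and let $\alpha\in\mathcal E_0(L)$. In logarithmic coordinates, the set $\{X\in\mathcal X':X_i\ge\alpha_i\text{ for all }i\}$ is a simplex of measure at least $n^{n-1}/(n-1)!\ge1$.

For each $X\in\mathcal X'$, inequality (3) shows that at most $c^nG$ elements $\alpha\in\mathfrak n$ satisfy $0<\alpha_i\le X_i$ for all $i$. Integrating over $\mathcal X'/U^2$ gives $\#(\mathcal E_0(L)/U^2)\le2^{n-1}R\,c^nG$. This completes the proof of Theorem 3. ∎

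## 7. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Take $C=C_{1/2}$. If $\Delta D>C^n$, then part 1 of Theorem 3 gives
$$k\ge(\Delta D^{1/2})^{1/2}\ge(\Delta D)^{1/4}.$$
Hence $\Delta D\le\max(C^n,k^4)$. For a spinor regular lattice take $k=0$. ∎

*Proof of Corollary 2.* By Theorem 1, the root discriminant of $F$ is at most $\max(C,k^4)$. Only finitely many such fields have degree at most $m$, by Hermite's theorem. Leshin [Le] proved that there are only finitely many solvable extensions of $\mathbb Q$ with a given derived length and bounded root discriminant. So only finitely many fields occur.

Fix one of them. Then $D$ is bounded. After scaling by a totally positive element, $\mathfrak n$ belongs to a fixed finite set of representatives of the narrow ideal classes, which we choose inside $2\mathcal O$. Then $B(L,L)\subseteq\mathcal O$, and $\mathfrak v=\mathfrak{dn}^3/4$ has finitely many possible values.

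In particular, $L$ is unimodular outside a fixed finite set of primes. This leaves finitely many choices for the determinant and the Hasse invariants of $V$, and hence finitely many spaces $V$. Each space carries only finitely many classes of integral lattices of a given volume [OM, 103:4]. ∎
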